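# Sharp scaling of the volume explored by a branching random walk on general graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A critical branching random walk (BRW) describes an outbreak at its threshold, and the number of distinct sites it visits measures the size of the outbreak. Field theory predicts that on a general graph this volume is governed by the spectral dimension $d_s$. Here we prove the prediction, up to constant factors, for the tail and all moments of the volume on every bounded-degree graph whose return probability is of order $t^{-d_s/2}$ uniformly in the site. No symmetry or further geometric information is needed, except at $d_s=2$. The result follows from one formula, which also gives the logarithmic corrections at $d_s=4$ and covers graphs whose dimension varies with scale. We correct the predicted finite-size exponents on fractals and obtain the tail on supercritical percolation clusters. Uniformity cannot simply be dropped: on the comb the tail exponent is $3/2$, which matches neither the local nor the average spectral dimension.

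---

When an infection passes between neighbouring hosts, the damage depends on how many different hosts are reached. In the simplest spatial model this is the number of distinct sites visited by a BRW. It is hardest to determine at the epidemic threshold, where rare large outbreaks dominate and many walkers return to the same sites. Bordeu *et al.* [1] derived its scaling by field-theoretic renormalisation. They argued, with support from simulations, that their lattice exponents carry over to other graphs on replacing $d$ by $d_s$, provided the Laplacian does not renormalise.

Rigorous work has relied on special geometry. Exact results are available on the line [2]. On $\mathbb Z^d$, Le Gall and Lin [3,4] proved limit theorems showing that a BRW with $n$ individuals visits of order $n^{d/4}$, $n/\log n$ or $n$ sites for $d<4$, $d=4$ or $d>4$; see also Zhu [5]. Scaling limits are known for biased walks on certain trees [6]. For random conductances on $\mathbb Z^d$, Legrand, Sabot and Schapira [7] established recurrence and transience. They left open the growth rate of the range, noting that upper bounds in $d\le4$ need further arguments.

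In the present work we obtain matching upper and lower bounds from the return probability of a single walker. The new tool is an inequality comparing the mean volume at two time scales, which takes the place of the renormalisation flow of [1].

## I. The model

Consider an infinite connected graph whose edges have weights at least $1$, with total weight $m(x)\le\Delta$ at each site. A **walker** hops at rate $H$, choosing an edge in proportion to its weight. It splits in two at rate $\beta$ and dies at rate $\beta$. Unit weights give the critical model of [1].

We start from one walker. Let $Z_t$ be the number of walkers at time $t$, let $a(t)$ be the number of sites visited by time $t$, and put $a=a(\infty)$. A subscript on $\mathbb P$ or $\langle\cdot\rangle$ gives the starting site. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

Let $X_t$ be a walk that only hops, with generator $\mathcal L$ and transition probabilities $P_t(x,y)$. Reversibility and the Cauchy–Schwarz inequality give

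$$P_t(x,y)\le\Delta P_t(y,x),\qquad P_t(x,y)^2\le\Delta P_t(x,x)P_t(y,y).\tag{1}$$

Our hypothesis is that the return probability decays uniformly:

$$P_t(x,x)\asymp 1/V(t)\qquad\text{for all sites }x\text{ and all }t\ge1.\tag{U}$$

We set $V=1$ on $[0,1]$. If $V(t)=t^{d_s/2}$ for $t\ge1$, the graph has **uniform spectral dimension** $d_s$. More generally, a nondecreasing $V$ is **admissible** if, for some $0<\eta<1$,

$$V(2t)\le CV(t),\qquad V(Kt)\ge cK^{1+\eta}V(t)\qquad(K,t\ge1).\tag{2}$$

This includes every $d_s>2$, as well as profiles that alternate between two such dimensions.

A notion of length is assumed only at $d_s=2$ and for finite-size scaling. Let $\varrho$ be a metric that is at most $1$ across edges, $B(x,r)$ its closed balls, and $\tau_{x,r}$ the exit time of $X$ from $B(x,r)$. The condition is

$$|B(x,r)|\le Cr^{d_f},\qquad \big\langle e^{-\tau_{x,r}/r^{d_w}}\big\rangle_x\le1-c\qquad\text{for all }x\text{ and }r\ge1,\tag{B}$$

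with $2d_f/d_w=d_s$. Two-sided Gaussian or sub-Gaussian heat kernel bounds imply (U) and (B). Both conditions therefore hold on $\mathbb Z^d$ with any weights as above [8], and on Sierpinski carpets [9].

## II. Results for graphs of uniform spectral dimension

Define

$$b(t)=\int_0^t\frac{s\,ds}{V(s)},\qquad v(t)=\frac{t^2}{b(t)},\qquad T(n)=\min\{t\ge1:v(t)\ge n\}.\tag{3}$$

The function $v$ is continuous and nondecreasing, because $1/v(t)=\int_0^1u\,du/V(ut)$. It turns out to be the volume of an outbreak that has survived to time $t$.

**Theorem 1.** *Assume (U), with $V$ admissible or $V(t)=t^{d_s/2}$. If $d_s=2$, assume also (B). There are $c_0,\gamma>0$ such that, uniformly in the starting site and in $t\ge1$,*

$$\mathbb P(a(t)>n)\asymp\mathbb P(a>n)\asymp1/T(n)\qquad\text{for }1\le n\le c_0v(t),\tag{4a}$$

$$\mathbb P(a(t)>n)\le Ct^{-1}e^{-c(n/v(t))^\gamma}\qquad\text{for }n\ge v(t),\tag{4b}$$

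$$\mathbb P\big(a(t)\le\varepsilon v(t)\mid Z_t>0\big)\le C\sqrt\varepsilon\qquad\text{for }\varepsilon>0.\tag{4c}$$

*For admissible $V$ one may take $\gamma=1$. For every real $p>0$, with constants depending on $p$,*

$$\langle a^p(t)\rangle\asymp\int_1^{v(t)}\frac{n^{p-1}}{T(n)}\,dn.\tag{5}$$

The proof is in Methods and Secs. S1–S2. At $d_s=2$ without (B) we still obtain the exponent: for every $\varepsilon>0$,

$$c\,n^{-1}\le\mathbb P(a>n)\le C_\varepsilon n^{-1+\varepsilon}.\tag{6}$$

To describe a finite system, start at $x$ and remove walkers that leave $B(x,L)$. Let $a_L$ be the number of sites of this ball that are ever visited.

**Theorem 2** (Sec. S3). *On a graph of uniform spectral dimension satisfying (B), for $p>0$ and $L\ge1$,*

$$\langle a_L^p\rangle\asymp\langle a^p(L^{d_w})\rangle.\tag{7}$$

Evaluating these formulas gives the following orders of magnitude. The moments are listed for $p\min(d_s,4)>2$.

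| | $v(t)$ | $\mathbb P(a>n)$ | $\langle a^p(t)\rangle$ | $\langle a_L^p\rangle$ |
|---|---|---|---|---|
| $d_s<4$ | $t^{d_s/2}$ | $n^{-2/d_s}$ | $t^{(pd_s-2)/2}$ | $L^{pd_f-d_w}$ |
| $d_s=4$ | $t^2/\log t$ | $(n\log n)^{-1/2}$ | $t^{2p-1}/(\log t)^p$ | $L^{(2p-1)d_w}/(\log L)^p$ |
| $d_s>4$ | $t^2$ | $n^{-1/2}$ | $t^{2p-1}$ | $L^{(2p-1)d_w}$ |

Equation (5) also covers the borderline moments. For example, $\langle a^p(t)\rangle\asymp\log t$ if $pd_s=2$ and $d_s<4$.

The time and tail exponents are those predicted in [1], where the corrections in dimension four were left unspecified. The finite-size exponent differs from the value $pd_s-2$ used there for the Sierpinski carpet:

$$pd_f-d_w=\tfrac12d_w\,(pd_s-2).$$

On the carpet $d_w>2$ [10], so the two are not equal. The gap between successive moment exponents is the fractal dimension $\log8/\log3$, not $d_s$. The form $N^{p-2/d_s}$ given in [1] in terms of the number of sites $N\asymp L^{d_f}$ is correct.

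## III. Extension to inhomogeneous graphs

The method tolerates failure of (U) on small scales. An example is the infinite cluster of supercritical bond percolation, which contains arbitrarily long one-dimensional stretches.

**Theorem 3** (Sec. S4). *For almost every supercritical infinite cluster in $\mathbb Z^d$, $d\ge3$, every starting site in it, and $n\ge2$,*

$$\mathbb P(a>n)\asymp\begin{cases}n^{-2/3},&d=3,\\ (n\log n)^{-1/2},&d=4,\\ n^{-1/2},&d\ge5.\end{cases}\tag{8}$$

*The constants may depend on the cluster and the site.*

Inhomogeneity on all scales can change the exponent. The **comb** consists of a backbone $\mathbb Z$ with a half-line, or tooth, attached at each site. Its local spectral dimension, defined by returns to any fixed site, is $3/2$ [11]. Its average spectral dimension is $1$ [12]. These values would give tails $n^{-4/3}$ and $n^{-2}$.

**Theorem 4** (Sec. S5). *On the comb, starting from the backbone,*

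$$\mathbb P(a>n)\asymp n^{-3/2}.\tag{9}$$

Informally, an outbreak of age $t$ reaches about $t^{1/4}$ teeth and enters each about $t^{5/4}$ times. One entry leads to height $h$ with probability of order $h^{-3}$. A typical tooth is therefore explored to height $t^{5/12}$, well below the diffusive height $t^{1/2}$, and the volume is $t^{2/3}$.

## IV. Outlook

Theorem 1 supports the proposal of [1] to read a spectral dimension below four from the distribution of outbreak sizes, provided return probabilities are comparable throughout the graph. Theorem 4 shows that some such proviso is needed. On the comb the procedure would return $4/3$, which is neither of its spectral dimensions.

Our estimates concern tails and moments up to constant factors. They do not give amplitudes, limit laws or the individual probabilities $\mathbb P(a=n)$. On $\mathbb Z^d$ the limit theorems of [3–5] are more precise. We do not know whether (B) can be removed from Theorem 1 at $d_s=2$. The critical random trees and scale-free networks simulated in [1] lie outside our hypotheses.

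## V. Methods

### A. Branching identities

We use three standard facts. First, for critical binary branching [13],

$$\mathbb P(Z_t>0)=\frac1{1+\beta t},\qquad \mathbb P(Z_t=k)\le\frac1{(1+\beta t)^2}\quad(k\ge1).\tag{10}$$

Second, the mean of a sum over ancestral lines, each stopped at a stopping time, equals the corresponding mean for the single walk $X$. The stopped walkers then start independent BRWs. This is the many-to-one formula.

Third, fix $t$ and write $G=\int_0^tP_s\,ds$. For $f\ge0$, let $I_f$ be the integral over $[0,t]$ of the sum of $f$ over all walkers. Then

$$\langle I_f\rangle=Gf,\qquad\langle I_f^2\rangle\le2G(f\,Gf)+2\beta\,G\big[(Gf)^2\big].\tag{11}$$

The two terms count pairs of points on one ancestral line and pairs separated by a branching event.

For admissible $V$, Eq. (2) gives $b(Kt)-b(t)\le CK^{1-\eta}t^2/V(t)$. Since $b(t)\ge t^2/(2V(t))$,

$$b(Kt)\le CK^{1-\eta}b(t)\qquad(K,t\ge1).\tag{12}$$

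Hence in every case of Theorem 1, $v(Kt)/v(t)$ is at least a constant times a positive power of $K$. In particular $T(Kn)\le C_KT(n)$.

### B. Lower bound

This is a second-moment argument of the kind used in [4,7]. Let $t\ge1$, and let $\ell(y)$ be the total time spent at $y$ by all walkers during $[0,t]$. By Cauchy–Schwarz,

$$a(t)\ge\Big(\sum_y\ell(y)\Big)^2\Big/\sum_y\ell(y)^2.\tag{13}$$

Equation (1) gives $\sum_yG(z,y)^2\le\Delta\int_0^{2t}sP_s(z,z)\,ds$. Using (11), (U) and $b(2t)\le4b(t)$, we get

$$\Big\langle\sum_y\ell(y)^2\Big\rangle_x\le C\sum_zG(x,z)\int_0^{2t}(1+s)P_s(z,z)\,ds\le Ct\,b(t).\tag{14}$$

Thus, given $Z_t>0$, the denominator in (13) exceeds $\delta^{-2}t^2b(t)$ with probability at most $C\delta^2$.

For $s\in[t/4,t/2]$, Eq. (10) gives

$$\mathbb P(Z_s\le\delta t,\ Z_t>0)\le\sum_{1\le k\le\delta t}\frac1{(1+\beta s)^2}\,\frac k{1+\beta t/2}\le\frac{C\delta^2}t.$$

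By Markov's inequality, with conditional probability at least $1-C\delta^2$ we have $Z_s>\delta t$ on at least half of this interval. In that case $\sum_y\ell(y)\ge\delta t^2/8$.

So $a(t)\ge\delta^4v(t)/64$ with conditional probability at least $1-C\delta^2$, which proves (4c). For small $c_0$ it follows that

$$\mathbb P\big(a(s)>c_0v(s)\big)\ge c/s\qquad(s\ge1).\tag{15}$$

Taking $s=T(n/c_0)$ gives the lower bounds in (4a) and (6).

### C. Confinement of a single walker

We next construct sets that can serve as balls. This is a pointwise relative of the link between return probabilities and sets of small Dirichlet eigenvalue [14].

*Assume (U) and $V(2t)\le CV(t)$. There are $C_1$ and $0<\theta<1$ such that, for every $x$ and $t\ge1$, some set $A=A_t(x)$ containing $x$ satisfies*

$$|A|\le C_1V(t),\qquad\langle e^{-\tau_A/t}\rangle_x\le1-\theta,\tag{16}$$

*where $\tau_A$ is the exit time of $X$ from $A$.*

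Let $\zeta$ be an independent exponential time of mean $t$, and define

$$f(y)=\langle P_t(X_\zeta,x)\rangle_y=\frac1t\int_0^\infty e^{-s/t}P_{t+s}(y,x)\,ds,\qquad A=\{y:f(y)>f(x)/2\}.\tag{17}$$

The part $s\le t$ of the integral gives $f(x)\ge c/V(t)$. Also $\sum_yf(y)\le\Delta$ by (1). Hence $|A|\le2\Delta/f(x)\le C_1V(t)$.

By (1) and (U), $\sup_yP_t(y,x)\le C/V(t)$. The strong Markov property and the lack of memory of $\zeta$ therefore give

$$f(x)\le\frac C{V(t)}\,\mathbb P_x(\zeta<\tau_A)+\frac{f(x)}2.$$

So $\mathbb P_x(\zeta<\tau_A)\ge\theta$ for some $\theta>0$, which is the second part of (16).

### D. Renormalisation inequality

Give the walkers an extra death rate $\lambda>0$. Let $u_\lambda(x,y)$ be the probability that $y$ is ever visited from $x$, and put

$$\rho_\lambda=\sup_x\sum_yu_\lambda(x,y),\qquad\Phi(t)=t/\rho_{1/t}.$$

The mean number of hops is $H/\lambda$, so $1\le\rho_\lambda\le1+H/\lambda$. In particular $\Phi(t)\ge1/(1+H)$ for $t\ge1$.

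*If (16) holds at scale $t$ for every $x$, then for every $M>1$*

$$\Phi(t)\ge\min\Big\{\frac{\theta M}2\,\Phi(t/M),\ \ \Phi(t/M)+\frac{c_1}M\,\frac{t^2}{V(t)}\Big\},\qquad c_1=\frac{\beta\theta^2}{4C_1}.\tag{18}$$

To prove this, take $\lambda=1/t$ and $\lambda'=M/t$, and write $u,u',\rho,\rho'$ for the corresponding quantities. If $\rho\le2\rho'/\theta$, then $\Phi(t)$ is at least the first term in (18). We may therefore assume

$$\rho'<\theta\rho/2.\tag{19}$$

Conditioning on the first event gives the usual equation for a hitting probability (compare [15]):

$$(\lambda-\mathcal L)u+\beta u^2=0\quad(x\ne y),\qquad u(y,y)=1.$$

Here $\mathcal L$ acts on $x$. Put $w=u-u'$, which is nonnegative by coupling. Subtracting the equations for $u$ and $u'$, and using $u^2-u'^2\ge w^2$, gives

$$(\lambda-\mathcal L)w+\beta w^2\le(\lambda'-\lambda)u'.\tag{20}$$

This also holds at $x=y$, since there $w=0$ and $\mathcal Lw\ge0$.

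Let $W(x)=\sum_yw(x,y)$, and choose $x$ with $W(x)\ge\sup W-\varepsilon$. Then $W(x)\ge\rho-\rho'-\varepsilon$ and $\mathcal LW(x)\le H\varepsilon$. Summing (20) over $y$ at this $x$ yields

$$\lambda\rho+\beta\sum_yw(x,y)^2\le\lambda'\rho'+(H+\lambda)\varepsilon.\tag{21}$$

To bound the sum from below, let $A=A_t(x)$. A site outside $A$ can be reached only after an ancestral line has left $A$. The many-to-one formula and (16) give

$$\sum_{y\notin A}w(x,y)\le\sum_{y\notin A}u(x,y)\le\langle e^{-\lambda\tau_A}\rangle_x\,\rho\le(1-\theta)\rho.$$

By (19), it follows that $\sum_{y\in A}w(x,y)\ge\theta\rho/2-\varepsilon$. Apply Cauchy–Schwarz on $A$, insert the result in (21), and let $\varepsilon\to0$. We obtain $\lambda\rho+c_1\rho^2/V(t)\le\lambda'\rho'$, that is,

$$\frac1{\Phi(t)}+\frac{c_1t^2}{V(t)\,\Phi(t)^2}\le\frac1{\Phi(t/M)}.$$

Multiply by $\Phi(t)\Phi(t/M)$ and use $\Phi(t/M)/\Phi(t)=\rho/(M\rho')\ge1/M$. This shows that $\Phi(t)$ is at least the second term in (18), and completes the proof.

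Now let $V$ be admissible. By (12), we can fix $M$ so large that $b(t)\le\frac12\theta M\,b(t/M)$ for all $t\ge M$. By (2),

$$b(t)-b(t/M)\le t^2/V(t/M)\le C_Mt^2/V(t).$$

Choose $0<c_*\le c_1/(MC_M)$ such that $\Phi\ge c_*b$ on $[1,M]$. If $\Phi(t/M)\ge c_*b(t/M)$, both terms in (18) are at least $c_*b(t)$. By induction, $\Phi(t)\ge c_*b(t)$ for all $t\ge1$.

An ancestral line of length at most $t$ survives the extra death rate $1/t$ with probability at least $1/e$. Hence

$$\sup_x\langle a(t)\rangle_x\le e\,t/\Phi(t)\le Cv(t)/t.\tag{22}$$

Consequently

$$\mathbb P(a>v(t))\le\mathbb P(Z_t>0)+\langle a(t)\rangle/v(t)\le C/t.\tag{23}$$

Since $v(T(n))=n$ for $n\ge2$, this is the upper bound in (4a).

For $d_s=2$, fix $0<\varepsilon<1$ and choose $M^\varepsilon\ge2/\theta$. The same induction gives $\Phi(t)\ge c_\varepsilon t^{1-\varepsilon}$, so $\langle a(t)\rangle\le C_\varepsilon t^\varepsilon$. Then $\mathbb P(a>n)\le\mathbb P(Z_n>0)+\langle a(n)\rangle/n$ proves (6).

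### E. Cutoff and moments

Let $V$ be admissible, fix $t\ge1$, and put $F_k=\sup_x\big\langle\binom{a(t)}k\big\rangle_x$. We bound $F_k$ by a tree-graph argument in the manner of [16].

Given $k\ge2$ visited sites, choose one arrival at each, counting the initial position as an arrival. Consider the last common ancestor of these $k$ points in the family tree. There are two possibilities:

- It is a branching event, whose two daughter families visit complementary nonempty subsets of the sites.
- It is one of the chosen arrivals, whose descendants visit the other $k-1$ sites.

Up to time $t$ there are on average $\beta t$ branching events and $1+Ht$ arrivals. With $\Gamma=1+H+\beta$, and since $F_1\ge1$,

$$F_k\le\beta t\sum_{j=1}^{k-1}F_jF_{k-j}+(1+Ht)F_{k-1}\le\Gamma t\sum_{j=1}^{k-1}F_jF_{k-j}.$$

Comparison with the Catalan recursion gives $F_k\le(4\Gamma t)^{k-1}F_1^k$. For $\xi=1/(8\Gamma tF_1)$ we therefore have

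$$\big\langle(1+\xi)^{a(t)}-1\big\rangle\le\sum_{k\ge1}\xi^kF_k\le\frac1{4\Gamma t}.$$

By (22), $c/v(t)\le\xi\le1$. Markov's inequality now gives (4b) with $\gamma=1$. For $d_s\le2$, the upper bounds in (4a) and (4b) are proved in Secs. S1–S2.

Finally, in all cases,

$$\langle a^p(t)\rangle=1+p\int_1^\infty n^{p-1}\,\mathbb P(a(t)>n)\,dn.$$

The range $n>v(t)$ contributes at most $Cv(t)^p/t$ by (4b). By (4a), the range $c_0v(t)/2\le n\le v(t)$ contributes an amount of order $v(t)^p/t$ for large $t$, both here and in the integral in (5). Below this range, (4a) compares the two integrands directly. For bounded $t$ both sides of (5) are of order one. This proves (5).

## References

1. I. Bordeu, S. Amarteifio, R. Garcia-Millan, B. Walter, N. Wei and G. Pruessner, Volume explored by a branching random walk on general graphs, arXiv:1909.00471 (2019).
2. K. Ramola, S. N. Majumdar and G. Schehr, Spatial extent of branching Brownian motion, *Phys. Rev. E* **91**, 042131 (2015).
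3. J.-F. Le Gall and S. Lin, The range of tree-indexed random walk in low dimensions, *Ann. Probab.* **43**, 2701 (2015).
4. J.-F. Le Gall and S. Lin, The range of tree-indexed random walk, *J. Inst. Math. Jussieu* **15**, 271 (2016).
5. Q. Zhu, On the critical branching random walk III: the critical dimension, arXiv:1701.08917 (2017).
6. T. Duquesne and R. Khanfir, Scaling limit of the range of tree-valued branching random walks in random environment, arXiv:2605.02430 (2026).
7. A. Legrand, C. Sabot and B. Schapira, Recurrence and transience of the critical random walk snake in random conductances, arXiv:2406.17622 (2024).
8. M. T. Barlow, *Random Walks and Heat Kernels on Graphs* (Cambridge University Press, 2017).
9. M. T. Barlow and R. F. Bass, Random walks on graphical Sierpinski carpets, in *Random Walks and Discrete Potential Theory* (Cambridge University Press, 1999).
10. N. Kajino, An elementary proof that walk dimension is greater than two for Brownian motion on Sierpiński carpets, *Bull. London Math. Soc.* **55** (2023).
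11. B. Durhuus, T. Jonsson and J. Wheater, Random walks on combs, arXiv:hep-th/0509191 (2005).
12. R. Burioni and D. Cassi, Random walks on graphs: ideas, techniques and results, *J. Phys. A* **38**, R45 (2005).
13. T. E. Harris, *The Theory of Branching Processes* (Springer, 1963).
14. T. Coulhon and A. Grigor'yan, On-diagonal lower bounds for heat kernels and Markov chains, *Duke Math. J.* **89**, 133 (1997).
15. S. Sawyer and J. Fleischman, Maximum geographic range of a mutant allele considered as a subtype of a Brownian branching random field, *Proc. Natl. Acad. Sci. USA* **76**, 872 (1979).
16. M. Aizenman and C. M. Newman, Tree graph inequalities and critical behavior in percolation models, *J. Stat. Phys.* **36**, 107 (1984).
17. G. Kozma and A. Nachmias, Arm exponents in high dimensional percolation, *J. Amer. Math. Soc.* **24**, 375 (2011).
18. M. T. Barlow, T. Coulhon and T. Kumagai, Characterization of sub-Gaussian heat kernel estimates on strongly recurrent graphs, *Comm. Pure Appl. Math.* **58**, 1642 (2005).
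19. M. T. Barlow, Random walks on supercritical percolation clusters, *Ann. Probab.* **32**, 3024 (2004).
20. A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, An invariance principle for reversible Markov processes. Applications to random motions in random environments, *J. Stat. Phys.* **55**, 787 (1989).

---

# Supplementary material

## S1. Escape from a ball

We use a recursion over radii, in the spirit of one-arm estimates in percolation [17]. Let $\varrho$ be any pseudometric that is at most $1$ across edges. Let $q(r,t)$ be the supremum over $x$ of the probability that a BRW started at $x$ leaves $B(x,r)$ by time $t$, and put $q(r)=q(r,\infty)$.

A line that first leaves $B(x,r/2)$ does so within distance $r/2+1$ of $x$. For $r\ge6$, its descendants must travel more than $r/3$ from that point to leave $B(x,r)$. The many-to-one formula and (10) give

$$q(r,t)\le q(r/3)\,\sup_x\mathbb P_x(\tau_{x,r/2}\le t),\qquad q(r)\le\frac1{\beta t}+q(r,t).\tag{S1}$$

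Suppose that for some $\omega,\delta>0$ and all large $r$,

$$\sup_x\mathbb P_x(\tau_{x,r/2}\le\delta r^\omega)\le\tfrac12\,3^{-\omega}.\tag{S2}$$

Then (S1) with $t=\delta r^\omega$ gives $r^\omega q(r)\le C+\frac12(r/3)^\omega q(r/3)$. Iterating,

$$q(r)\le Cr^{-\omega}.\tag{S3}$$

Now assume (B), and let $t\ge1$ and $s=t^{1/d_w}$. To leave $B(x,r)$, the walk must make at least $\lfloor r/(s+1)\rfloor$ successive exits from balls of radius $s$, each centred at the previous exit point. Hence

$$\mathbb P_x(\tau_{x,r}\le t)\le e\,\langle e^{-\tau_{x,r}/t}\rangle_x\le e\,(1-c)^{\lfloor r/(s+1)\rfloor}\le Ce^{-cr/t^{1/d_w}}.$$

So (S2) holds with $\omega=d_w$, and for $r\ge6$

$$q(r)\le Cr^{-d_w},\qquad q(r,t)\le Cr^{-d_w}e^{-cr/t^{1/d_w}}.\tag{S4}$$

A BRW that visits more than $n$ sites must leave a ball of radius $cn^{1/d_f}$, for large $n$. For $d_s\le2$ we have $v(t)\asymp t^{d_f/d_w}$. Thus (S4) gives the upper bounds in (4a) and (4b), with $\gamma=1/d_f$. Bounded $n$ is covered by adjusting the constants.

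## S2. Condition (B) below spectral dimension two

We show that uniform spectral dimension $d_s<2$ implies (B), which completes the proof of Theorem 1. The use of resistance follows the theory of strongly recurrent graphs [18].

Put $\nu=1-d_s/2$, and let $\varrho$ be the effective resistance. It is a metric and is at most $1$ across edges. The walk is recurrent, and the mean time it spends at its starting site $x$ before hitting $y$ is [8]

$$\chi(x,y)=m(x)\varrho(x,y)/H\asymp\varrho(x,y).$$

Let $g_t=\int_0^\infty e^{-s/t}P_s\,ds$. By (U), $g_t(x,x)\asymp t^\nu$ for $t\ge1$.

*Volume.* Splitting the path at its first visit to $y$ gives $g_t(x,x)\le\chi(x,y)+g_t(y,x)$. Take $t=Kr^{1/\nu}$ with $K$ large. Then $g_t(y,x)\ge g_t(x,x)/2$ for all $y\in B(x,r)$. Since $\sum_yg_t(y,x)\le\Delta t$, we obtain $|B(x,r)|\le Cr^{(1-\nu)/\nu}$.

*Exit time.* The walk from $y$ hits $x$ before the exponential time $\zeta$ with probability $h=g_t(y,x)/g_t(x,x)$. Splitting the path at $\zeta$ gives

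$$\chi(y,x)\le g_t(y,y)+(1-h)\chi(y,x),$$

so $\chi(y,x)\le g_t(y,y)/h$. For $y\in A_t(x)$, Eq. (17) gives $g_t(y,x)\ge tf(y)/e\ge ct^\nu$, and hence $h\ge c$. Therefore $A_t(x)\subset B(x,C_2t^\nu)$ for some $C_2\ge1$.

For $r\ge C_2$, apply (16) with $t=(r/C_2)^{1/\nu}$. Jensen's inequality yields

$$\big\langle e^{-\tau_{x,r}/r^{1/\nu}}\big\rangle_x\le(1-\theta)^{C_2^{-1/\nu}}.$$

For $1\le r<C_2$, bound $\tau_{x,r}$ below by the time of the first hop. This proves (B) with $d_w=1/\nu$ and $d_f=(1-\nu)/\nu$.

## S3. Finite systems

We prove Theorem 2. If no walker leaves $B(x,L)$, then $a_L=a$. By (15) and (S4), for a small fixed $\delta$ and $1\le s\le\delta L^{d_w}$,

$$\mathbb P(a_L>c_0v(s))\ge c/s-CL^{-d_w}\ge c/(2s).$$

Also $a_L\le a$, so $\mathbb P(a_L>n)\le C/T(n)$ for all $n\ge1$. It remains to establish a cutoff at the scale $v(L^{d_w})$.

For $d_s\le2$ this is immediate, because $a_L\le CL^{d_f}\asymp v(L^{d_w})$.

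For $d_s>2$, take $t=KL^{d_w}$. By (1), (U) and (B), we can fix $K$ so that $\mathbb P_z(X_t\in B(x,L))\le1/2$ for every $z$. The mean exit time from the ball is then at most $2t$. Keep the ball fixed, and let $F_1$ be the largest value of $\langle a_L\rangle_z$ over starting sites in it. Restarting at time $t$ and using (22) gives

$$F_1\le Cv(t)/t+F_1/2.$$

The absorbed process has on average at most $2\beta t$ branching events and $1+2Ht$ arrivals. The argument of Sec. V E therefore proves (4b) for $a_L$ at this $t$. Integrating the tail as in that section gives (7).

## S4. Percolation clusters

We prove Theorem 3, with $b$ and $v$ defined from $V(t)=t^{d/2}$. By translation invariance we may start at the origin and condition it to lie in the infinite cluster.

We use the following consequence of Barlow's theorem [19]. With deterministic constants, $P_s(x,x)\asymp s^{-d/2}$ for every $x$ in the cluster and all $s\ge S_x$. The probability that $x$ is in the cluster and $S_x>k$ is at most $Ce^{-ck^\alpha}$, for some $\alpha>0$. We take $S_x\ge1$ to be minimal, so that it is covariant under translations.

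*Lower bound.* The middle expression in (14) is at most

$$Ct\,b(t)+C\int_0^t\langle S_{X_s}^2\rangle_0\,ds.$$

The environment seen from the walker is stationary under the degree-weighted percolation measure [20], and $S_0^2$ is integrable. By the maximal ergodic theorem for Markov semigroups, the last integral is $O(t)$ for almost every cluster. So (14) holds, and (15) follows as before.

*Upper bound.* For $d\ge5$, use $\langle a(t)\rangle\le1+Ht$ in (23).

For $d=3,4$, the Borel–Cantelli lemma shows that, almost surely for all large $t$, we have $S_x\le t^{1/8}$ whenever $|x|_1\le3t^2$. Fix such a $t$, and remove walkers that leave $D=\{x:|x|_1\le t^2\}$. By the many-to-one formula and the Poisson tail of the number of hops, a removal occurs before time $t$ with probability at most $e^{-t}$.

For $x\in D$ and $t^{1/8}\le s\le t$, we have $\sup_yP_s(y,x)\le Cs^{-d/2}$. This follows from (1) when $|y|_1\le3t^2$, and from the Poisson tail otherwise. The proof of (16) therefore applies at these sites and scales.

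Define $\Phi$ for the process absorbed outside $D$, counting only sites $y\in D$ and setting $u(x,y)=0$ for $x\notin D$. The proof of (18) is unchanged, with $x$ chosen in $D$. Thus (18) holds at every scale in $[t^{1/8},t]$, with constants independent of $t$.

Fix $M$ with $\theta M/2\ge M^{3/4}\ge2$. Let $k_0$ be the first integer with $tM^{-k_0}<t^{1/8}$. For large $t$, $\Phi(tM^{-k_0})\ge1/(1+H)$. Now apply (18) at the $k_0$ scales $tM^{-k}$, $0\le k<k_0$.

For $d=4$, each step increases $\Phi$ by at least a constant, so $\Phi(t)\ge c\log t$. For $d=3$, iteration gives

$$\Phi(t)\ge c\min\Big\{M^{3k_0/4},\ \min_{0\le k<k_0}M^{3k/4}(tM^{-k})^{1/2}\Big\}\ge ct^{1/2},$$

because $M^{k_0}>t^{7/8}$. In both cases $\Phi(t)\ge cb(t)$. The steps (22) and (23) then give $\mathbb P(a>v(t))\le C/t+e^{-t}$, which completes the proof.

## S5. The comb

We prove Theorem 4. Label the sites $(j,k)$, with $j\in\mathbb Z$ and height $k\ge0$, and start at $(0,0)$. Throughout, $r$ is large and $t=r^4$.

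### A. Motion along the backbone

The height of $X$ is a simple walk on the half-line that leaves $0$ at rate $H/3$. Started from $0$, it is at $0$ at time $s\ge1$ with probability of order $s^{-1/2}$. Let $\Lambda_s$ be the time spent on the backbone up to time $s$. The coordinate $j$ is an independent simple walk on $\mathbb Z$, of rate $2H/3$, evaluated at time $\Lambda_s$. Hence, from any site $z$,

$$\sum_jG(z,(j,0))=\langle\Lambda_t\rangle_z\le Cr^2,\qquad G(z,(j,0))\le C\langle\Lambda_t^{1/2}\rangle_z\le Cr.\tag{S5}$$

By Kolmogorov's inequality, $j$ changes by more than $r/2$ within time $\delta r^4$ with probability at most $C\sqrt\delta$. So (S2) holds for the pseudometric $|j-j'|$ with $\omega=4$, and

$$\mathbb P(\text{some walker reaches }|j|>r)\le Cr^{-4}.\tag{S6}$$

### B. Excursions into a tooth

An **excursion** is the family of a walker that has just entered a tooth, with each line stopped on its return to the backbone. Let $\pi(h)$ be the probability that it reaches height $h$. Then

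$$\pi(h)\asymp h^{-3}.\tag{S7}$$

For the upper bound, let $h\ge2$. The mean number of lines that first reach height $\lfloor h/2\rfloor$ is $1/\lfloor h/2\rfloor$, by gambler's ruin. Each leads to height $h$ with probability at most $Ch^{-2}$, by (S4) on $\mathbb Z$.

For the lower bound, let $N$ count the lines that first reach height $h$, so that $\langle N\rangle=1/h$. A single walk from height $1$ spends mean time at most $2/H$ at each height before hitting $0$ or $h$. Therefore

$$\langle N(N-1)\rangle\le2\beta\sum_{k=1}^{h-1}\frac2H\Big(\frac kh\Big)^2\le Ch.$$

It follows that $\pi(h)\ge\langle N\rangle^2/\langle N^2\rangle\ge ch^{-3}$.

### C. Upper bound

Take $h=r^{5/3}$. By (S5), on average at most $Cr^2$ excursions begin before time $t$. By (S7), each visits on average at most $Ch^{-2}$ sites above height $h$. The probability that more than $rh$ such sites are visited by time $t$ is thus at most $Crh^{-3}=Cr^{-4}$.

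There are at most $6rh$ sites with $|j|\le r$ and $k\le h$. Adding the probabilities in (10) and (S6), we obtain

$$\mathbb P(a>7r^{8/3})\le Cr^{-4}.$$

### D. Lower bound

Let $\ell_j$ be the total time spent at $(j,0)$ during $[0,t]$, and let $Y$ be the total time spent on the backbone during $[t/2,t]$. Then $\langle Y\rangle\ge cr^2$, while (11) and (S5) give

$$\langle Y^2\rangle\le Cr^8,\qquad\Big\langle\sum_j\ell_j^2\Big\rangle\le Cr^7.$$

The variable $Y$ vanishes unless $Z_{t/2}>0$. The Paley–Zygmund inequality, applied conditionally on that event, gives $\mathbb P(Y\ge c_2r^6)\ge c_2r^{-4}$ for some $c_2>0$.

By Markov's inequality and (S6), we can fix $K\ge1$ such that, with probability at least $c_2r^{-4}/2$,

$$\sum_j\ell_j\ge c_2r^6,\qquad\sum_j\ell_j^2\le Kr^{11},\qquad\ell_j=0\ \text{ for }|j|>Kr.$$

Put $\varepsilon=c_2/(6K)$. On this event, the sites with $\ell_j<\varepsilon r^5$ contribute at most $c_2r^6/2$ to the first sum. By Cauchy–Schwarz, at least $c_3r$ sites have $\ell_j\ge\varepsilon r^5$, where $c_3=c_2^2/(4K)$.

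Entries into tooth $j$ occur at rate $H/3$ per unit of occupation time at $(j,0)$. We may therefore construct the BRW by giving each tooth an independent Poisson process of rate $H/3$, whose points are marked with independent excursions. A mark is used when the occupation time at $(j,0)$ reaches its point.

Call tooth $j$ *shallow* if none of its marks in $[0,\varepsilon r^5)$ reaches height $h=\lceil\delta r^{5/3}\rceil$. Different teeth are shallow independently, each with probability

$$\sigma=\exp\big(-\tfrac H3\varepsilon r^5\pi(h)\big)\le e^{-c\varepsilon/\delta^3}.$$

The probability that at least $c_3r/2$ teeth with $|j|\le Kr$ are shallow is at most $2^{3Kr}\sigma^{c_3r/2}$. For a small fixed $\delta$, this is below $e^{-r}$.

Thus, with probability at least $c_2r^{-4}/2-e^{-r}$, at least $c_3r/2$ teeth have $\ell_j\ge\varepsilon r^5$ and are not shallow. Each of them is eventually explored to height $h$. Hence $\mathbb P(a>cr^{8/3})\ge cr^{-4}$, which together with the upper bound proves (9).
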